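\documentclass{article}

\usepackage{fullpage, amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inprod}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}


\title{A short proof that the Johnson-Lindenstrauss lemma is optimal\\ for linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Larsen and Nelson proved that for all $n>1$ and $0<\eps<1/2$, some set of $n^{O(1)}$ points in $\R^n$ admits no linear embedding into $\ell_2^m$ with distortion $1+\eps$ unless $m=\Omega(\min\{n,\eps^{-2}\log n\})$. We give an elementary, deterministic proof of this theorem, which takes about a page including all lemmas. The hard set is explicit and does not depend on $\eps$. The only tools are a net of the sphere in dimension $O(\log n)$, polarization, and Cauchy-Schwarz.
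\end{abstract}

\section{Introduction}
The basic result on Euclidean dimensionality reduction is due to Johnson and Lindenstrauss.

\begin{theorem}[JL lemma \cite{JL84}]
Let $0<\eps<1/2$ and let $X\subset\R^n$ consist of $N>1$ points. Then for some $m=O(\eps^{-2}\log N)$ there is a linear map $f:\R^n\to\R^m$ with
\begin{equation}\label{eqn:jl}
\left|\,\|f(x)-f(x')\|_2^2-\|x-x'\|_2^2\,\right|\le\eps\|x-x'\|_2^2\quad\text{for all }x,x'\in X .
\end{equation}
\end{theorem}

When \eqref{eqn:jl} holds we say that $f$ has the {\em $\eps$-JL guarantee} on $X$. A map of distortion at most $1+\eps$ has this guarantee after rescaling, because $(1-\eps)(1+\eps)^2\le 1+\eps$. Lower bounds against \eqref{eqn:jl} are therefore also lower bounds against distortion $1+\eps$.

How small can $m$ be? Alon \cite{Alon03} showed that the simplex $\{0,e_1,\ldots,e_n\}$ needs dimension $\Omega(\min\{n,\eps^{-2}\log n/\log(1/\eps)\})$. Larsen and Nelson \cite{LN16} removed the $\log(1/\eps)$ for linear maps by adding $n^3$ gaussian vectors to the simplex. Their proof uses Lata{\l}a's lower bound on the tails of gaussian chaos \cite{Latala99} to show that any one matrix of low rank fails on this set with overwhelming probability. It then takes a union bound over a net in the space of matrices, and passes from the net to all matrices by a perturbation argument.

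Two later proofs give the stronger conclusion that non-linear maps do no better. Larsen and Nelson \cite{LN17} showed that too good an embedding would give an impossibly short encoding of a large family of point sets. Alon and Klartag \cite{AK17} compared probabilistic upper and lower estimates for the number of well-separated Gram matrices in different dimensions. Their result gives the lower bound $\Omega(\min\{n,N,\eps^{-2}\log(2+\eps^2N)\})$ for $N$ points in $\R^n$, and Jain \cite{Jain26} recently matched this with a linear map. All three proofs of optimality count over a large family of matrices or configurations, and none of them exhibits a specific hard set.

\paragraph{Our Main Contribution:} We prove the theorem of \cite{LN16} by writing down one set and bounding one Frobenius norm. For each $n>1$ we construct $n^3+n$ vectors in $\R^n$ such that, for every $0<\eps<1/2$, a linear map into $\R^m$ that preserves their squared norms up to a factor $1\pm\eps$ has $m\ge\frac1{100}\min\{n,\eps^{-2}\ln n\}$.

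\bigskip

The number of vectors, the hypothesis (norms only), and the range of $\eps$ are those of \cite{LN16}. The proof uses no probability, no counting of matrices, and no earlier lower bound. Like that of \cite{LN16}, it applies only to linear maps.

\begin{remark}\label{rmk:credit}
\textup{
The ingredients are not new. Bounding the rank of a Gram matrix through its trace and Frobenius norm goes back to Welch \cite{Welch74}, and this step also appears in \cite{Alon03,LN16}. Nets on coordinate subspaces were used by Baraniuk, Davenport, DeVore and Wakin \cite{BDDW08} to derive the restricted isometry property (RIP) from JL-type concentration.
}

\textup{
The closest earlier argument we know is the proof in Foucart and Rauhut \cite[Theorem 6.8]{FR13} that a matrix with RIP of order $k$ and constant $\eps$, and with sufficiently many columns, has $\Omega(k/\eps^2)$ rows. They cut the columns into blocks, bound each block of the Gram matrix, and apply the same rank inequality. We borrow that scheme. Their theorem does not itself give the JL lower bound, since enforcing RIP of order $k\approx\log n$ with a net on each of the $\binom nk$ supports takes superpolynomially many vectors. What we add is the observation that one fixed partition of the coordinates is enough, so that only polynomially many vectors have to be preserved.
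}
\end{remark}

\subsection{Proof overview}

Suppose $A\in\R^{m\times n}$ nearly preserves the norms of our vectors, and put $M=A^TA-I$. Since $\tr(A^TA)\approx n$, the rank inequality says that $m$ is at least of order $n^2/(n+\|M\|_F^2)$. So it is enough to force $\|M\|_F^2=O(n+\eps^2n^2/\log n)$.

For a unit vector $y$, preserving the norms of $e_i+y$ and $e_i-y$ forces $|\inprod{Me_i,y}|\le\eps$. Letting $y$ range over the standard basis bounds each entry of $M$ by $\eps$, which gives only $\|M\|_F^2\le\eps^2n^2$. We instead split the coordinates into blocks of size $k\approx\log_3 n$, and let $y$ range over a net of the unit sphere of each block. Such a net has only $3^k\le n$ points. Now the $k$ entries of a column of $M$ that lie in one block have {\em total} Euclidean norm at most $2\eps$. This saves a factor of order $k$ in $\|M\|_F^2$, which is the logarithm we need.

\section{Preliminaries}

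We write $[n]=\{1,\ldots,n\}$, and $e_1,\ldots,e_n$ for the standard basis of $\R^n$. For $z\in\R^n$ and $S\subseteq[n]$, the vector $z_S$ agrees with $z$ on $S$ and is zero elsewhere. The Frobenius norm of a matrix is given by $\|M\|_F^2=\sum_i\|Me_i\|_2^2$. We need two standard facts, and include their proofs.

\begin{lemma}\label{lem:net}
For each $s\ge1$ there is a set $Y$ of at most $3^s$ unit vectors in $\R^s$ such that $\|z\|_2\le2\max_{y\in Y}\inprod{z,y}$ for all $z\in\R^s$.
\end{lemma}
\begin{proof}
If a set of unit vectors has pairwise distances at least $1$, then the open balls of radius $1/2$ around them are disjoint and lie in the ball of radius $3/2$ around the origin. Comparing volumes, the set has at most $3^s$ elements. Let $Y$ be a largest such set. By maximality, every unit vector $u$ has $\|u-y\|_2<1$ for some $y\in Y$, that is, $\inprod{u,y}>1/2$. For $z\ne0$, apply this to $u=z/\|z\|_2$.
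\end{proof}

\begin{lemma}\label{lem:rank}
Every $A\in\R^{m\times n}$ satisfies $(\tr(A^TA))^2\le m\,\|A^TA\|_F^2$.
\end{lemma}
\begin{proof}
The symmetric matrix $A^TA$ has $r\le m$ non-zero eigenvalues $\lambda_1,\ldots,\lambda_r$, and $(\sum_i\lambda_i)^2\le r\sum_i\lambda_i^2$ by Cauchy-Schwarz.
\end{proof}

\section{Proof of main theorem}

Given integers $n,k\ge1$, partition $[n]$ into $b=\lceil n/k\rceil$ non-empty blocks $S_1,\ldots,S_b$, each of size at most $k$. Apply Lemma~\ref{lem:net} to the subspace of vectors supported on $S_j$ to get a set $Y_j\subset\R^n$ of at most $3^k$ unit vectors. Put $Y=Y_1\cup\cdots\cup Y_b$ and
$$
V_{n,k}=\{e_i : i\in[n]\}\ \cup\ \{e_i+y,\ e_i-y : i\in[n],\ y\in Y\},\qquad\text{so that}\quad |V_{n,k}|\le n+2nb\,3^k .
$$

\begin{lemma}\label{lem:main}
Let $0<\eps<1/2$. If $A\in\R^{m\times n}$ satisfies $|\|Av\|_2^2-\|v\|_2^2|\le\eps\|v\|_2^2$ for all $v\in V_{n,k}$, then $m\ge\frac1{48}\min\{n,k/\eps^2\}$.
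\end{lemma}
\begin{proof}
Let $M=A^TA-I$, so that $M$ is symmetric and $|v^TMv|\le\eps\|v\|_2^2$ for $v\in V_{n,k}$. For $i\in[n]$ and $y\in Y$,
$$
4|\inprod{Me_i,y}|=\left|(e_i+y)^TM(e_i+y)-(e_i-y)^TM(e_i-y)\right|\le\eps\left(\|e_i+y\|_2^2+\|e_i-y\|_2^2\right)=4\eps .
$$
By the choice of $Y_j$, it follows that $\|(Me_i)_{S_j}\|_2\le2\eps$ for all $i$ and $j$. Summing the squares gives $\|M\|_F^2\le4\eps^2nb$. Since $b\le n/k+1$ and $\eps^2<1/4$,
$$
\|A^TA\|_F^2\le2\|I\|_F^2+2\|M\|_F^2\le2n+8\eps^2nb\le4n+8\eps^2n^2/k .
$$
Also $\tr(A^TA)=\sum_i\|Ae_i\|_2^2\ge(1-\eps)n\ge n/2$. Lemma~\ref{lem:rank} now yields
\[
m\ge\frac{n^2/4}{4n+8\eps^2n^2/k}=\frac{1}{16/n+32\eps^2/k}\ge\frac1{48}\min\{n,k/\eps^2\}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For each $n>1$ there is a set $V\subset\R^n$ of $n^3+n$ vectors with the following property. If $0<\eps<1/2$ and $A\in\R^{m\times n}$ satisfies $(1-\eps)\|v\|_2^2\le\|Av\|_2^2\le(1+\eps)\|v\|_2^2$ for all $v\in V$, then
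$$
m\ge\tfrac1{100}\min\{n,\ \eps^{-2}\ln n\}.
$$
In particular, the same bound holds for every linear map with the $\eps$-JL guarantee on $V\cup\{0\}$.
\end{theorem}
\begin{proof}
Adding vectors to $V$ preserves the property, so it suffices to use at most $n^3+n$ of them. For $n<27$ take $V=\{e_1\}$, which forces $m\ge1$. For $n\ge27$ take $V=V_{n,k}$ with $k=\lfloor\log_3n\rfloor\ge3$. Then $3^k\le n$ and $b\le n/3+1\le n/2$, so $|V|\le n^3+n$. As $k\ge\frac23\log_3n\ge\frac12\ln n$, the bound follows from Lemma~\ref{lem:main}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof is now complete. We end with some by-products of the construction.

\paragraph{Explicit nets.} The set in Lemma~\ref{lem:net} can be replaced by the vectors $w/\|w\|_2$, where $w\in\Z^s\setminus\{0\}$ and $\|w\|_1\le2s$. There are at most $2^s\binom{3s}{s}\le16^s$ of them. To check the conclusion of the lemma, scale $z\neq0$ so that $\|z\|_2=\sqrt s$, and round each coordinate away from zero to get an integer vector $w$. Then $\|w\|_1\le2s$, $\|w\|_2\le2\sqrt s$ and $\inprod{z,w}\ge s$, so $\inprod{z,w/\|w\|_2}\ge\|z\|_2/2$. With $k=\lfloor\log_{16}n\rfloor$, Theorem~\ref{thm:main} then holds, with a smaller constant, for a set that can be listed in time polynomial in $n$.

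\paragraph{Fewer points.} Larsen and Nelson remark that $O(n^{2+\gamma})$ vectors suffice for any constant $\gamma>0$. This too follows from Lemma~\ref{lem:main}: for $k=\lceil\gamma\log_3n\rceil$ we have $|V_{n,k}|\le7n^{2+\gamma}$. In the discussion section of the 2014 version of their paper, they suggest that about $n^{1+\gamma}$ points might suffice if all pairwise distances must be preserved, and note that dependence among the difference vectors obstructs their argument. There is no such obstruction here. Each vector of $V_{n,k}$ is a difference of two points of
$$
X_{n,k}=\{0,e_1,\ldots,e_n\}\cup Y\cup(-Y),\qquad |X_{n,k}|\le1+n+2\lceil n/k\rceil3^k .
$$
Thus Lemma~\ref{lem:main} applies to every linear map with the $\eps$-JL guarantee on $X_{n,k}$, and for the above $k$ this set has at most $8n^{1+\gamma}$ points. Tuning the parameters recovers the linear case of the Alon-Klartag bound, which by \cite{Jain26} is sharp for all $n$, $N$ and $\eps$.

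\begin{corollary}
For all $n,N>1$ and $0<\eps<1/2$, there is a set of at most $N$ points in $\R^n$ on which any linear map into $\R^m$ with the $\eps$-JL guarantee has $m=\Omega(\min\{n,N,\eps^{-2}\log(2+\eps^2N)\})$.
\end{corollary}
\begin{proof}
Let $k=\lfloor\log_3(3+\eps^2N)\rfloor\ge1$ and $L=\min\{n,N,k/\eps^2\}$. It suffices to force $m=\Omega(L)$. If $L<36$, any two distinct points do so. Otherwise let $d=\lfloor L/36\rfloor$, and place $X_{d,k}$ in the first $d$ coordinates of $\R^n$. Since $d\le N/36$, $\eps^2d/k\le1/36$ and $N\ge36$,
$$
|X_{d,k}|\le1+d+2(d/k+1)(3+\eps^2N)\le7+7d+N/18+N/2\le7+3N/4\le N .
$$
Lemma~\ref{lem:main}, applied to the restriction of the map to $\R^d$, gives $m\ge d/48=\Omega(L)$.
\end{proof}

\paragraph{Non-linear maps.} Our proof needs $y\mapsto\inprod{Ae_i,Ay}$ to be linear, since this is what turns a bound on a net into a bound on $k$ entries of the Gram matrix at once. We do not know whether $X_{n,k}$ is equally hard for arbitrary maps. If it is, one would obtain an explicit form of the lower bounds of \cite{LN17,AK17}.

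\end{document}
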